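\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\db}{\overline{\partial}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\uH}{\underline{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle_{\Omega}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A short proof of the variational stability theorem\\ for K\"ahler-Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pali reduced the variational stability problem for a compact K\"ahler-Ricci
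soliton to the sign of a quadratic form on the finite dimensional space of
harmonic deformations of the complex structure. We give a short proof of his
theorem, including the equality case and the statement on the tangent cone of
the set of solitons. An infinitesimal deformation of a complex structure is
locally a Lie derivative, and this allows the soliton equation to be linearized
by Lie calculus. No Lichnerowicz Laplacian and no Kuranishi family is needed.
\end{abstract}

\section{Introduction and statement of the main result}

A compact K\"ahler-Ricci soliton is a critical point of Perelman's $\W$
functional. The problem treated here is to find the sign of the second variation
of $\W$, and the directions in which it vanishes, when the complex structure
moves and the K\"ahler form stays fixed. The answer is the main theorem of
\cite{Pal1}. We recall the objects needed to state it, omitting the subscripts
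$g,\Omega,J$ used there.

Let $X$ be a compact connected oriented manifold, $\mathcal{M}$ the space of its
Riemannian metrics and $\mathcal{V}_1$ the space of positive volume forms of
total mass one. For $(g,\Omega)\in\mathcal{M}\times\mathcal{V}_1$ we set
\begin{gather*}
f:=\log\frac{dV_g}{\Omega},\qquad F:=f-\int_X f\,\Omega,\qquad Z:=\nabla f,\\
\dv\eta:=\frac{L_\eta\Omega}{\Omega},\qquad \Delta:=-\dv\nabla,\qquad
h:=\Ric(g)+\nabla df-g,\\
2H:=\dv Z+\Tr_g h+2f,\qquad \uH:=H-\int_X H\,\Omega,\qquad
\W:=2\int_X H\,\Omega .
\end{gather*}
We write $\ip{\cdot}{\cdot}$ for the $L^2(\Omega)$ product. On endomorphisms of
$T_X$ the pointwise product is $\Tr(S'S^T)$, where $S^T$ is the $g$-transpose.
The formal adjoint of the operator $\eta\mapsto\nabla\eta$ on vector fields is,
in an orthonormal frame,
\[
\delta S:=-\sum_k(\nabla_{e_k}S)e_k+SZ .
\]

A tangent vector $(v,V)=(gS,u\Omega)$ to $\mathcal{M}\times\mathcal{V}_1$ will
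be written $x=(S,u)$. Thus $S=S^T$ and $\int_X u\,\Omega=0$. For example
$(L_\eta g,L_\eta\Omega)$ is written
\[
\ell(\eta):=\big(\nabla\eta+(\nabla\eta)^T,\ \dv\eta\big).
\]
The pseudo-Riemannian structure of \cite{Pal1} is
$G(x,x'):=\ip{S}{S'}-2\ip{u}{u'}$. Perelman's first variation formula
(\cite{Per}, \cite[Section 12]{Kl-Lo}, with $\tau=1/2$) reads
\begin{equation}\label{first}
D\W(x)=-\ip{gS}{h}+2\ip{u}{\uH}.
\end{equation}

From now on $(X,J,g)$ is a compact K\"ahler-Ricci soliton with K\"ahler form
$\omega:=g(J\cdot,\cdot)$, and $\Omega\in\mathcal{V}_1$ is the volume form whose
Chern-Ricci form $\Ric_J(\Omega)$ equals $\omega$. So $h=0$. We identify
$J$-anti-linear endomorphisms with $T_{X,J}$-valued $(0,1)$-forms, and we denote
by $\DD$ the space of those which are symmetric and $\db$-closed. We define
\begin{align*}
\TT&:=\{x=(S,u)\mid S\in\DD,\ L_{Y_x}\omega=0\},\qquad Y_x:=\delta S+\nabla u,\\
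\HH&:=\{A\ \text{anti-linear}\mid \db A=0,\ \delta A=0\},\\
\OO&:=\{\ell(\eta)\mid L_\eta\omega=0\}.
\end{align*}
Here $\HH$ is the space $\HH^{0,1}_{g,\Omega}(T_{X,J})$ of $\Omega$-harmonic
forms, and $\OO$ is the tangent space to the orbit of $(g,\Omega)$ under
symplectomorphisms. We will see that $A\mapsto(A,0)$ embeds $\HH$ in $\TT$. For
$x=(S,u)\in\TT$ let $A_x$ be the $L^2(\Omega)$-projection of $S$ to $\HH$, and put
\begin{gather*}
q(A):=\int_X|A|^2F\,\Omega,\qquad \HH_0:=\{A\in\HH\mid q(A)=0\},\\
\TT^{\geqslant0}:=\{x\in\TT\mid q(A_x)\geqslant0\},\qquad
\TT^{0}:=\{x\in\TT\mid q(A_x)=0\}.
\end{gather*}
Finally let $\mathrm{KRS}_\omega\subset\mathcal{M}\times\mathcal{V}_1$ be the set
of solutions $(g',\Omega')$ of $h=0$ such that $g'=\omega(\cdot,J'\cdot)$ for an
integrable complex structure $J'$. Its tangent cone
$\mathrm{TC}_{\mathrm{KRS}_\omega}$ consists of the velocities at $(g,\Omega)$ of
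the smooth curves in $\mathrm{KRS}_\omega$.

\begin{theorem}[\textbf{Stability of K\"ahler-Ricci solitons}, {\cite[Theorem 1]{Pal1}}]\label{main}
Let $Q:=\nabla_GD\W(g,\Omega)$ be the Hessian form of $\W$ at a compact
K\"ahler-Ricci soliton. Every $x\in\TT^{\geqslant0}$ satisfies
$Q(x,x)\leqslant0$, and equality holds exactly when $x\in\Ker D\uH\cap\TT^0$.
Moreover
\begin{equation}\label{maineq}
\Ker D\uH\cap\TT^0\;=\;\OO\oplus_G\HH_0\;\supseteq\;
\mathrm{TC}_{\mathrm{KRS}_\omega}.
\end{equation}
\end{theorem}

Since $(g,\Omega)$ is a critical point, $Q(x,x)$ is simply the second derivative
of $\W$ along any curve in $\mathcal{M}\times\mathcal{V}_1$ with initial
velocity $x$.

Besides (\ref{first}), the spectral theorem for $\Delta$ and basic K\"ahler
calculus, the proof uses the following textbook facts \cite{Gr-Ha,Kod}.
\begin{itemize}
\item A $\db$-closed $T_{X,J}$-valued $(0,1)$-form is locally $\db$-exact
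(Dolbeault lemma). Globally it equals $\db\eta+A$ with $A\in\HH$ (Hodge theorem
for the bundle metric $e^{-f}g$).
\item An exact real $(1,1)$-form on $X$ equals $i\partial\db a$ for a real
function $a$. Also $H^1(X,\mathbb{R})=0$, because $X$ is Fano. Hence the
symplectic vector fields are the fields $J\nabla b$.
\item The velocity of a curve of integrable complex structures is anti-linear and
$\db$-closed.
\end{itemize}

\section{Earlier works on the subject}

Theorem \ref{main} and the formulas of proposition \ref{second} below are due to
Pali \cite{Pal1}; see also \cite{Pal2}. The proof in \cite{Pal1} expresses the
Hessian of $\W$ through the weighted Lichnerowicz Laplacian. It commutes this
operator with Hessians and divergences, compares it with the Dolbeault Laplacian
by Weitzenb\"ock formulas, and then reduces the result by a long integration by
parts. The equality case uses the positivity of $G$ on $\TT$ and a
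$G$-orthogonal splitting, constructed in Sobolev spaces.

Parts of the statement have other proofs. For a fixed complex structure,
Tian-Zhu \cite{Ti-Zhu} computed the second variation of Perelman's entropy. The
product of two conjugate Laplacians in lemma \ref{P}, and the description of its
kernel, go back to them. Short computations for $\W$ over the space of K\"ahler
potentials, where it is equivalent to He's functional \cite{He}, were given by
Fong \cite{Fon} and Pali \cite{Pal3}. It is pointed out in \cite{Pal3} that this
case does not by itself give theorem \ref{main}. In harmonic directions the
integral $q$ was found by Hall-Murphy \cite{Ha-Mu}, who use a spinorial
Weitzenb\"ock formula and who report an independent proof by Y.~Wang.
Tian-Zhang-Zhu \cite{T-Z-Z} split the second variation of the entropy into a
potential block and a harmonic block, working along a weighted Kuranishi family.

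Our auxiliary statements are also largely known, and we prove all of them. Lemma
\ref{Boch} is Futaki's weighted Bochner formula \cite{Fut} in the case of
gradients; for general vector fields compare \cite{G-S-T}. Lemma \ref{sym}
appears in \cite{Pal1,T-Z-Z}; see also \cite{F-S-Z}. The parametrization in lemma
\ref{param}, the variation of the Chern-Ricci form and formula (\ref{dH}) are in
\cite{Pal1}.

What we contribute is the shorter route, which rests on two observations. First,
the Dolbeault lemma integrates any $S\in\DD$ locally by a flow. This shows that
on $\TT$ the variation of $h$ is $J$-anti-invariant, and that it equals
$\frac12L_ZS$ up to a $\db$-exact term (lemma \ref{var}). The harmonic part of
$Q$ follows in one line. Second, after subtracting a Lie derivative, the
non-harmonic part of a variation becomes $J$-invariant. It is then pointwise
orthogonal to the variation of $h$, so that only the scalar $H$ contributes. Thus
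we never linearize the Riemannian Ricci tensor, and we use no Laplacian on
tensors. We need neither the positivity of $G$ nor a complement of $\OO$.

\section{A Bochner type formula and its consequences}

We first list some local identities, valid for any K\"ahler structure and any
volume form. The operators $\nabla$, $\db$ and $\delta$ commute with left
multiplication by $J$. Linear and anti-linear endomorphisms are pointwise
orthogonal, and transposition preserves both types. The anti-linear part of
$\nabla\eta$ is $\db\eta$, that is
\begin{equation}\label{dbar}
2\db\eta=\nabla\eta+\nabla(J\eta)\,J=-J\,L_\eta J .
\end{equation}
So on anti-linear endomorphisms $\delta$ is the formal adjoint of $\db$. The
decomposition of $h$ into its $J$-invariant and $J$-anti-invariant parts is
\begin{equation}\label{hdec}
h=\big(\Ric_J(\Omega)-\omega\big)(\cdot,J\cdot)+g\,\db Z .
\end{equation}
The form $L_\eta\omega$ corresponds via $g$ to the endomorphism
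$J\nabla\eta+(\nabla\eta)^TJ$, whose anti-linear part is
$J(\db\eta-(\db\eta)^T)$. Hence
\begin{equation}\label{type}
\db\eta\ \text{is symmetric}\iff L_\eta\omega\ \text{has type}\ (1,1).
\end{equation}
For a complex function $\psi=a+ib$ put $\nabla_J\psi:=\nabla a+J\nabla b$.
Cartan's formula gives
\begin{equation}\label{cartan}
L_{\nabla_J\psi}\,\omega=2i\partial\db a .
\end{equation}
In particular $\db\nabla_J\psi$ is always symmetric.

We return to the soliton. By (\ref{hdec}) we have $\db Z=0$. Thus $L_ZJ=0$, the
symmetric endomorphism $\nabla Z$ is $J$-linear, and $JZ$ is a Killing field. This
field annihilates $f$, so it also preserves $\Omega$. The derivation
\[
Ba:=da(JZ)=\dv(J\nabla a)
\]
is therefore skew-adjoint and commutes with $\Delta$. On complex functions we
define the commuting self-adjoint operators
\[
K:=\Delta-2+iB,\qquad \overline K:=\Delta-2-iB,\qquad
P:=\overline KK=(\Delta-2)^2+B^2 .
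\]
They preserve the space $C^\infty_0$ of smooth complex functions with
$\int_X\psi\,\Omega=0$, and $P$ is a real operator.

\begin{lemma}\label{Boch}
For every locally defined vector field $\eta$ and complex function $\psi$,
\begin{align}
2\delta\big[(\db\eta)^T\big]+2\eta
&=-\nabla_J\big(\dv\eta-i\dv J\eta\big),\label{B1}\\
2\delta\db\nabla_J\psi&=\nabla_JK\psi .\label{B2}
\end{align}
Moreover $\Delta f=2F$ and $\uH=0$.
\end{lemma}

\begin{proof}
The Ricci identity and the equation $R_{ij}+f_{ij}=g_{ij}$ give
\[
\big(\delta[(\nabla\eta)^T]\big)_i
=-\nabla_j\nabla_i\eta^j+f_j\nabla_i\eta^j
=-\nabla_i\dv\eta-(R_{ij}+f_{ij})\eta^j
=-\nabla_i\dv\eta-\eta_i .
\]
By (\ref{dbar}) we have $2(\db\eta)^T=(\nabla\eta)^T-J(\nabla(J\eta))^T$, so
(\ref{B1}) follows by applying this to $\eta$ and $J\eta$. For $\eta=\nabla a$ we
get (\ref{B2}) with $\psi=a$ real, and the general case follows by complex
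linearity. Taking $\psi=f$ shows that $\Delta f-2f=-2H$ is constant. Integrating,
we find $\Delta f=2F$.
\end{proof}

\begin{lemma}\label{P}
Every real $a\in C^\infty_0$ satisfies $\ip{Pa}{a}\geqslant0$. If equality holds,
then $Pa=0$, and $a=\re\chi$ for some $\chi\in C_0^\infty$ with $K\chi=0$ and
$\db\nabla_J\chi=0$.
\end{lemma}

\begin{proof}
If $K\psi=\lambda\psi$ with $0\neq\psi\in C^\infty_0$, then $\lambda$ is real and
(\ref{B2}) gives
\begin{equation}\label{eig}
\lambda\,\|\nabla_J\psi\|^2_\Omega=2\,\|\db\nabla_J\psi\|^2_\Omega .
\end{equation}
Here $\nabla_J\psi\neq0$, since otherwise $\psi$ would be holomorphic and hence
constant. So $\lambda\geqslant0$. By conjugation the same holds for
$\overline K$.

Diagonalizing $iB$ on each eigenspace of $\Delta$, we get a complete orthonormal
system $(\psi_k)$ in $C^\infty_0$ with $K\psi_k=\lambda_k\psi_k$ and
$\overline K\psi_k=\mu_k\psi_k$. For $a=\sum c_k\psi_k$,
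\[
\ip{Pa}{a}=\sum_k\lambda_k\mu_k|c_k|^2\geqslant0 .
\]
If the sum vanishes, then $a\in\Ker K+\Ker\overline K$, both kernels being finite
dimensional by ellipticity. So $Pa=0$ and $a=\chi_1+\overline{\chi}_2$ with
$\chi_j\in C_0^\infty\cap\Ker K$. We take $\chi:=\chi_1+\chi_2$ and use
(\ref{eig}).
\end{proof}

\section{The decomposition of the space $\TT$}

\begin{lemma}\label{sym}
Every $A\in\HH$ is symmetric.
\end{lemma}

\begin{proof}
Let $\beta:=\delta(A^T)$. Locally $A=\db\eta$, and by (\ref{B1}) the field
$\eta+\beta$ has the form $\nabla_J\psi$. So $A+\db\beta$ is symmetric on $X$.
We apply $\delta$ to the equality $A+\db\beta=A^T+(\db\beta)^T$ and use
(\ref{B1}) again. This gives
\[
\delta\db\beta=\beta+\delta\big[(\db\beta)^T\big]=\nabla_J\chi
\]
for a globally defined function $\chi$. Since $\db\nabla_J\chi$ is symmetric and
$\delta A=0$,
\[
\|\db\beta\|^2_\Omega=\ip{\beta}{\nabla_J\chi}=\ip{A^T}{\db\nabla_J\chi}
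=\ip{A}{\db\nabla_J\chi}=0 .
\]
Hence $A=A+\db\beta$ is symmetric.
\end{proof}

For $\psi\in C^\infty_0$ and $A\in\HH$ we can now define the tangent vector
\[
\Theta(\psi,A):=\big(\db\nabla_J\psi+A,\ -\tfrac12\re K\psi\big).
\]
The real linear map $\Theta$ need not be injective.

\begin{lemma}\label{param}
The image of $\Theta$ is $\TT$, and
$\OO=\{\Theta(ib,0)\mid b\in C^\infty_0\ \text{real}\}$. For $x=\Theta(\psi,A)$
we have $A_x=A$ and $Y_x=\frac12J\nabla\im K\psi$.
\end{lemma}

\begin{proof}
Write $S\in\DD$ as $\db\eta+A$ with $A\in\HH$. By lemma \ref{sym} and
(\ref{type}), the exact form $L_\eta\omega$ has type $(1,1)$. So it equals
$2i\partial\db a=L_{\nabla a}\omega$ for some real $a$, and the symplectic field
$\eta-\nabla a$ equals $J\nabla b$ for some real $b$. Thus $\DD$ consists exactly
of the endomorphisms $S=\db\nabla_J\psi+A$, and $A$ is the harmonic projection of
$S$. For $x=(S,u)$, formula (\ref{B2}) gives
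\[
Y_x=\nabla_J\big(u+\tfrac12K\psi\big).
\]
By (\ref{cartan}) this field is symplectic if and only if $u+\frac12\re K\psi$ is
constant. The constant is zero, as the function has zero mean. This proves the
claims on $\TT$ and $Y_x$. The claim on $\OO$ follows from
\[
\ell(J\nabla b)=\big(J\nabla^2b-\nabla^2b\,J,\ Bb\big)
=\big(2J\db\nabla b,\ Bb\big)=2\,\Theta(ib,0).\qedhere
\]
\end{proof}

\section{The first variation of the maps $h$ and $H$}

\begin{lemma}\label{var}
Let $x=(S,u)$ be a tangent vector with $S\in\DD$, and let
$\dot Z:=-\nabla u-SZ$. Then
\begin{equation}\label{dh}
Dh(x)=-\tfrac12\,(L_{Y_x}\omega)(\cdot,J\cdot)
+g\big(\db\dot Z+\tfrac12L_ZS\big).
\end{equation}
The first term is $J$-invariant and the second is $J$-anti-invariant. In
particular $x\in\TT$ if and only if $Dh(x)$ is $J$-anti-invariant. In that case
\begin{equation}\label{dH}
2D\uH(x)=(\Delta-2)u+g(Y_x,Z).
\end{equation}
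\end{lemma}

\begin{proof}
As $\Tr S=0$, the variation of $f$ is $-u$, and that of $Z=g^{-1}df$ is $\dot Z$.

\textbf{STEP I.} The map $h$ is a differential operator. So near a given point we
may compute $Dh(x)$ along any locally defined curve with velocity $x$. Write
$S=2\db\eta$ near the point. Let $\Phi_t$ be the local flow of $\eta$, put
$\varphi:=u-\dv\eta$, and define
\[
(J_t,\omega_t,\Omega_t):=
\Phi_t^*\big(J,\ \omega-tL_\eta\omega,\ e^{t\varphi}\Omega\big),\qquad
g_t:=\omega_t(\cdot,J_t\cdot).
\]
By (\ref{type}) these are K\"ahler structures for small $t$. At $t=0$ we have
$\dot J=L_\eta J=JS$, $\dot\omega=0$ and $\dot\Omega=u\Omega$. Hence
$\dot g=gS$, and the velocity is $x$.

We differentiate the two terms of (\ref{hdec}) along this curve. Formula
(\ref{B1}) gives $Y_x=-2\eta+\nabla_J(\varphi+i\dv J\eta)$. By (\ref{cartan}),
\[
\Ric_{J_t}(\Omega_t)-\omega_t
=t\,\Phi_t^*\big(L_\eta\omega-i\partial\db\varphi\big)
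=-\tfrac t2\,\Phi_t^*L_{Y_x}\omega .
\]
This yields the first term of (\ref{dh}) and shows that it is $J$-invariant.
Next, using (\ref{dbar}) and $L_ZJ=0$,
\[
\frac{d}{dt}\Big|_{t=0}\db_{J_t}Z_t
=-\tfrac12J\big(L_{\dot Z}J+L_Z(JS)\big)=\db\dot Z+\tfrac12L_ZS .
\]
This endomorphism is anti-linear, again because $L_ZJ=0$. Since $\db Z=0$, it
yields the second term of (\ref{dh}).

\textbf{STEP II.} Let $x\in\TT$. Then $Dh(x)$ is anti-invariant, hence trace
free. The variation of the operator $\dv$ is $du$. So
\[
2DH(x)=du(Z)+\dv\dot Z-2u=(\Delta-2)u+du(Z)-\dv(SZ).
\]
We have $\dv(SZ)=-g(\delta S,Z)+\Tr(S\nabla Z)$, and the trace vanishes because
$S\nabla Z$ is anti-linear. Finally $D\uH=DH-\frac12D\W=DH$ by (\ref{first}) and
lemma \ref{Boch}. This proves (\ref{dH}).
\end{proof}

\section{The sign of the second variation of $\W$}

\begin{proposition}\label{second}
Let $x=\Theta(\psi,A)$ and $a:=\re\psi$. Then
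\begin{align}
D\uH(x)&=-\tfrac14Pa,\label{HP}\\
Q(x,x)&=-\tfrac12\ip{Pa}{a}-\tfrac12q(A).\label{QP}
\end{align}
\end{proposition}

\begin{proof}
By (\ref{dH}) and lemma \ref{param},
\[
-4D\uH(x)=(\Delta-2)\re K\psi+B\im K\psi=\re(\overline KK\psi)=Pa .
\]
Both $h$ and $\uH$ vanish at $(g,\Omega)$. Differentiating (\ref{first}), we see
that the symmetric form $Q$ is given on arbitrary tangent vectors by
\begin{equation}\label{Q}
Q\big((S,u),y\big)=-\ip{gS}{Dh(y)}+2\ip{u}{D\uH(y)} .
\end{equation}
The maps $h$ and $\uH$ also vanish at every pull-back of $(g,\Omega)$ by an
element of $\mathrm{Diff}_0(X)$. So $Q(\cdot,\ell(\eta))=0$ for all vector fields
$\eta$. We split $x=x_0+x_1$, with $x_0:=\Theta(\psi,0)$ and $x_1:=(A,0)$.

\textbf{STEP I.} Let $\eta:=\nabla_J\psi$. The anti-linear part of
$\frac12(\nabla\eta+(\nabla\eta)^T)$ is $\db\eta$, and
\[
-\re K\psi=2a-\Delta a+Bb=2a+\dv\eta .
\]
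Therefore $x_0-\frac12\ell(\eta)=(S',a)$, where $S'$ is $J$-linear. For $y\in\TT$
the tensor $Dh(y)$ is anti-invariant, so it is pointwise orthogonal to $gS'$.
Then (\ref{Q}) gives
\[
Q(x_0,y)=Q\big((S',a),y\big)=2\ip{a}{D\uH(y)} .
\]
By (\ref{HP}) we obtain $Q(x_0,x_0)=-\frac12\ip{Pa}{a}$ and $Q(x_0,x_1)=0$.

\textbf{STEP II.} The endomorphism $A$ is symmetric and orthogonal to the image
of $\db$. By (\ref{Q}) and (\ref{dh}),
\[
Q(x_1,x_1)=-\tfrac12\ip{A}{L_ZA}=-\tfrac14\int_X L_Z(\Tr A^2)\,\Omega
=-\tfrac14\int_X|A|^2\Delta f\,\Omega .
\]
This equals $-\frac12q(A)$, because $\Delta f=2F$.
\end{proof}

\begin{proof}[\textbf{Proof of theorem \ref{main}}]
Let $x=\Theta(\psi,A)\in\TT$ and $a:=\re\psi$. If $q(A)\geqslant0$, then
(\ref{QP}) and lemma \ref{P} give $Q(x,x)\leqslant0$, with equality if and only
if $Pa=0$ and $q(A)=0$. By (\ref{HP}) this means $x\in\Ker D\uH\cap\TT^0$.

If $Pa=0$, let $\chi$ be as in lemma \ref{P}. Then $\Theta(\chi,0)=0$ and
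$\psi-\chi$ is purely imaginary. So $x=\Theta(\psi-\chi,A)\in\OO+\HH$ by lemma
\ref{param}. Conversely $D\uH$ vanishes on every $\Theta(ib,A)$ by (\ref{HP}).
Moreover
\[
G\big(\Theta(ib,0),(A,0)\big)=\ip{\db(J\nabla b)}{A}=0,
\]
while $G((A,0),(A,0))>0$ for $A\neq0$. Thus the sum is direct and $G$-orthogonal:
\[
\Ker D\uH\cap\TT=\OO\oplus_G\HH .
\]
Imposing $q(A_x)=0$ gives the equality in (\ref{maineq}).

Finally let $x=(S,u)$ be the velocity at $(g,\Omega)$ of a curve
$(g_t,\Omega_t)$ in $\mathrm{KRS}_\omega$. From $g_t=\omega(\cdot,J_t\cdot)$ we
get $S=-J\dot J\in\DD$. Along the curve $h=0$, and $\uH=0$ by lemma \ref{Boch}.
So $Dh(x)=0$ and $D\uH(x)=0$. Then $x\in\TT$ by lemma \ref{var}, and $Q(x,x)=0$
by (\ref{Q}). Proposition \ref{second} now forces $q(A_x)=0$. Hence
$x\in\Ker D\uH\cap\TT^0$, which is the inclusion in (\ref{maineq}).
\end{proof}

\end{document}
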